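# A short proof of stability for the reverse Serrin problem, with the sharp rate in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta u=N$ in a bounded domain of $\mathbb R^N$, with constant normal derivative. Magnanini, Molinarolo and Poggesi proved that the domain is close to a ball if $u$ has small oscillation and small tangential gradient on the boundary. Their rate deteriorates with the dimension. We give a short proof using only the divergence theorem and classical properties of harmonic functions. It yields a linear rate in every dimension. One further computation shows that the deviation from a ball is comparable to the boundary oscillation alone.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with $C^2$ boundary $\Gamma$, outer unit normal $\nu$ and diameter $d$. Let $r=\min\{r_i,r_e\}$, where $r_i,r_e$ are the radii of the uniform interior and exterior sphere conditions. Thus
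$$B_r(p-r\nu(p))\subset\Omega,\qquad B_r(p+r\nu(p))\cap\Omega=\emptyset\qquad(p\in\Gamma).$$
Let $u\in C^2(\overline\Omega)$ solve
$$\Delta u=N\ \text{ in }\Omega,\qquad u_\nu=R:=\frac{N|\Omega|}{|\Gamma|}\ \text{ on }\Gamma .$$
Let $z$ be any minimum point of $u$ on $\overline\Omega$. It lies in $\Omega$ because $u_\nu>0$. Put
$$\rho_i=\min_{x\in\Gamma}|x-z|,\qquad \rho_e=\max_{x\in\Gamma}|x-z|.$$
Throughout, $C$ denotes a positive constant depending only on $N$, $d$ and $r$. It can always be computed explicitly.

If $u$ is constant on $\Gamma$, then $\Omega$ is a ball, by the theorem of Serrin [10] (see also Weinberger [11]). The *reverse Serrin problem* asks for a quantitative version of this statement.

### Known results

Magnanini, Molinarolo and Poggesi [5, Theorems 1.1 and 1.2] proved that
$$\rho_e-\rho_i\le C\,\psi\big(\operatorname{osc}_\Gamma u+\|\nabla_\Gamma u\|_{L^q(\Gamma)}\big),\qquad
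\psi(t)=\begin{cases}t,&N=2,\\ t\max\{\log(1/t),1\},&N=3,\\ t^{2/(N-1)},&N\ge4.\end{cases}\tag{1}$$
Here $\nabla_\Gamma$ is the tangential gradient, and either $q=\infty$, or $q=2$ and $\Gamma\in C^{2,\alpha}$. For $N\ge4$ they improved the profile to $t^{4/(N+1)}$, with a constant depending on the $C^{2,\alpha}$ regularity of $\Gamma$. To my knowledge this is the best result in general dimension, and theirs is its only proof.

Li, Xie and Yang [3] asked whether smallness of $\operatorname{osc}_\Gamma u$ alone forces closeness to a ball. Their examples of thin boxes and thin annuli [3, 4] show that some geometric restriction is needed. In [4] they proved a sharp linear estimate in terms of $\operatorname{osc}_\Gamma u$ for planar convex domains of fixed area, with no smoothness assumption. That proof combines a compactness argument, an identity from [5] and a two-dimensional weighted oscillation estimate.

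### What is new

**Theorem 1.** *For every $N\ge2$,*
$$\rho_e-\rho_i\le C\Big(\operatorname{osc}_\Gamma u+\int_\Gamma|\nabla_\Gamma u|^2\Big).$$

This contains every case of (1). Indeed, let $\eta$ be the argument of $\psi$ in (1). We have $\rho_e-\rho_i\le d$, and $|\Gamma|\le C$ by (5) below. So Theorem 1 gives
$$\rho_e-\rho_i\le C\min\{\eta,1\}\le C\psi(\eta)$$
for $q=2$ and for $q=\infty$. The same holds for the improved profile $t^{4/(N+1)}$, and no $C^{2,\alpha}$ regularity is needed.

The proof in [5] uses the dimension-dependent weighted interpolation inequalities of [8] and a weighted trace inequality from [7]. For $q=2$ it also uses Schauder estimates for the Neumann problem and uniform lower bounds for Neumann and Steklov eigenvalues. The proof in Section 3 needs none of these, and it does not use stability for the classical Serrin problem.

The idea is as follows. The harmonic function $h=\frac12|x-z|^2-u$ has the purely geometric normal derivative $(x-z)\cdot\nu-R$. This is bounded pointwise by a multiple of $\rho_e-\rho_i$, the quantity being estimated. By Harnack's inequality, the contribution of a thin boundary layer to $\operatorname{osc}h$ can then be absorbed. Only an interior estimate remains, and the mean value property supplies it.

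Section 4, which is not needed for (1), removes the gradient term.

**Theorem 2.** *For every $N\ge2$,*
$$C^{-1}\operatorname{osc}_\Gamma u\le\rho_e-\rho_i\le C\operatorname{osc}_\Gamma u .$$

So the linear rate is optimal, and the question of [3] has a positive answer in every dimension once $d$ and $r$ are controlled. Theorem 2 does not contain the planar result of [4], whose constant is independent of $r$.

### Credit

The function $P$ below is Weinberger's [11]. The use of $h$ and of the weighted integral $I$ is due to Magnanini and Poggesi [6]. Identity (12) is from [5]. We derive it directly, without the general two-solution identity of that paper.

Touching-ball bounds on the normal, as in Step 2, appear in Ciraolo–Vezzoni [2], and a bound for $h_\nu$ by the radial defect is used in the planar convex setting in [4]. Passing to an inner parallel surface has a precedent in the moving-plane approach of [1].

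## 2. Notation and classical tools

After a dilation, a translation and the addition of a constant to $u$, we may assume
$$r=1,\qquad z=0,\qquad \max_\Gamma u=0.$$
Write $\delta(x)=\operatorname{dist}(x,\Gamma)$ and
$$h=\tfrac12|x|^2-u,\qquad g=\nabla_\Gamma u,\qquad \varepsilon=\operatorname{osc}_\Gamma u,\qquad T=\int_\Gamma|g|^2,$$
$$D=\tfrac12(\rho_e^2-\rho_i^2),\qquad I=\int_\Omega(-u)\,|\nabla^2h|^2 .$$
Then $h$ is harmonic, $\nabla h(0)=0$, and $h_\nu=x\cdot\nu-R$ has mean zero on $\Gamma$. Since $\rho_e\ge1$ and $D=\operatorname{osc}_\Gamma(u+h)$,
$$\rho_e-\rho_i\le2D,\qquad D\le\varepsilon+\operatorname{osc}_\Gamma h.\tag{2}$$

Let $S=\nabla_\Gamma\nu$ be the shape operator and $H=\operatorname{tr}S$. The operator $S$ is symmetric, and its eigenvalues lie in $[-1,1]$ by the sphere conditions. Differentiate $\nabla u\cdot\nu=R$ tangentially, and use the standard formula $\Delta u=u_{\nu\nu}+Hu_\nu+\Delta_\Gamma u$. This gives
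$$\nabla^2u\,\nu=u_{\nu\nu}\,\nu-Sg,\qquad u_{\nu\nu}=N-RH-\Delta_\Gamma u\qquad\text{on }\Gamma.\tag{3}$$

We use Harnack's inequality in the form given by the Poisson formula. If $w\ge0$ is harmonic in $B_s(y)$ and $|x-y|=t<s$, then
$$w(x)\ge\frac{s^{N-2}(s-t)}{(s+t)^{N-1}}\,w(y).$$
Suppose also that $w$ is $C^1$ on the closed ball and vanishes at a boundary point $p$, where the outer normal is $\nu$. Dividing by $s-t$ and letting $x\to p$ radially, we get
$$w(y)\le-2^{N-1}s\,w_\nu(p).\tag{4}$$

Finally, we apply the divergence theorem to fields that are continuous on $\overline\Omega$, locally Lipschitz in $\Omega$, and have bounded divergence. This is justified by integrating over $\{x\in\Omega:\delta(x)>t\}$ and letting $t\to0$.

## 3. Proof of Theorem 1

Since $\rho_e-\rho_i\le d$, we may assume $\varepsilon\le\frac14$. This assumption is used only to prove that $0\in K$ in Step 1.

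### Step 1. Two comparisons

For $y\in\Omega$, the maximum principle gives
$$u(x)\le\tfrac12\big(|x-y|^2-\delta(y)^2\big)\qquad(x\in\overline\Omega).$$
Taking $x=y$ gives $-u\ge\delta^2/2$. If $p\in\Gamma$ satisfies $u(p)=0$ and $y=p-\nu(p)$, then equality holds at $x=p$, so $R=u_\nu(p)\ge1$. Also $R\le d$, since $R$ is the mean of $x\cdot\nu$. Hence
$$-u\ge\tfrac12\delta^2,\qquad 1\le R\le d,\qquad |\Gamma|\le N|\Omega|\le C.\tag{5}$$

Next take $p\in\Gamma$ with $|p|=\rho_i$ and put $a=p+\nu(p)$, so that $1\le|x-a|\le d+1$ on $\overline\Omega$. The function
$$b(x)=M\big(|x-a|^{-N}-1\big)-\varepsilon,\qquad M=\tfrac12(d+1)^{N+2},$$
satisfies $\Delta b=2NM|x-a|^{-N-2}\ge N$ in $\Omega$ and $b\le u$ on $\Gamma$. So $b\le u$ in $\Omega$. Since $|a|\le1+\rho_i$ and $\Omega$ contains a unit ball,
$$-MN\rho_i-\tfrac14\le b(0)\le u(0)=\min u\le-\tfrac12 .$$
Now fix
$$s=\frac1{4MN}\le2^{-N},\qquad K=\{x\in\Omega:\delta(x)\ge s\}.$$
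We have just shown that $\rho_i\ge s$, that is, $0\in K$.

### Step 2. The normal derivative of $h$ is bounded by $D$

For $x\in\Gamma$ we have $B_1(x-\nu)\subset\Omega\subset B_{\rho_e}(0)$, so $|x-\nu|\le\rho_e-1$. Squaring gives
$$0\le\rho_e-x\cdot\nu\le\tfrac12(\rho_e^2-|x|^2)\le D.$$
Since $h_\nu=x\cdot\nu-R$ has mean zero,
$$\operatorname{osc}_\Gamma h_\nu\le D,\qquad |h_\nu|\le D.\tag{6}$$

### Step 3. Absorbing the boundary layer

Let $p_+,p_-\in\Gamma$ be a maximum point and a minimum point of $h$ on $\overline\Omega$. Put $y_\pm=p_\pm-s\nu(p_\pm)\in K$. Apply (4) to $h(p_+)-h$ in $B_s(y_+)$ and to $h-h(p_-)$ in $B_s(y_-)$:
$$h(p_+)-h(y_+)\le2^{N-1}s\,h_\nu(p_+),\qquad h(y_-)-h(p_-)\le-2^{N-1}s\,h_\nu(p_-).\tag{7}$$
Adding these and using (6) and $s\le2^{-N}$, we get $\operatorname{osc}_\Gamma h\le\operatorname{osc}_Kh+\frac12D$. By (2),
$$D\le2\varepsilon+2\operatorname{osc}_Kh.\tag{8}$$

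### Step 4. The interior estimate

We first check a standard fact:

> $(*)$ Any two points of $K$ are joined by a polygonal path of length at most $C$ in $\{x\in\Omega:\delta(x)\ge s/2\}$.

Let $x\in\Omega$ with $\delta(x)\le s$, and let $p\in\Gamma$ be a nearest point. Then $\overline{B_{\delta(x)}(x)}\setminus\{p\}\subset B_1(p-\nu(p))\subset\Omega$. So $p$ is unique, and therefore depends continuously on $x$. Sending such $x$ to $p-s\nu(p)$ and fixing $K$ defines a retraction of $\Omega$ onto $K$. Thus $K$ is connected.

Any two points of $K$ are therefore joined by a chain $x_0,\dots,x_m$ in $K$ with $|x_{j+1}-x_j|<s$. If $m$ is minimal, the balls $B_{s/2}(x_{2j})\subset\Omega$ are disjoint, so $m\le2(2d/s)^N$. The polygon with these vertices proves $(*)$.

If $x$ lies on such a path, then $-u\ge s^2/32$ on $B=B_{s/4}(x)$ by (5). The entries of $\nabla^2h$ are harmonic, so the mean value property gives
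$$|\nabla^2h(x)|^2\le\frac1{|B|}\int_B|\nabla^2h|^2\le CI.$$
Integrating twice along paths starting at $0\in K$, where $\nabla h=0$, we obtain
$$\operatorname{osc}_Kh\le C\sqrt I.\tag{9}$$

### Step 5. The integral identity

Let $P=\frac12|\nabla u|^2-u$. Then $\nabla P=-\nabla^2h\,\nabla u$. Since $h$ is harmonic,
$$\operatorname{div}\big(u\,\nabla^2h\,\nabla h+P\,\nabla h\big)=u\,|\nabla^2h|^2.\tag{10}$$

On $\Gamma$ we have $P=\frac12R^2+\frac12|g|^2-u$. Since $x=\nabla h+\nabla u$, we also have $\nabla_\Gamma h_\nu=\nabla_\Gamma(x\cdot\nu)=S(\nabla_\Gamma h+g)$. Hence, by (3),
$$\begin{aligned}\nabla^2h\,\nu\cdot\nabla h&=(1-u_{\nu\nu})\,h_\nu+g\cdot S\nabla_\Gamma h\\&=(1-N+RH)\,h_\nu+\operatorname{div}_\Gamma(h_\nu g)-Sg\cdot g.\end{aligned}\tag{11}$$
Integrate (10) over $\Omega$ and insert (11). Using $\int_\Gamma h_\nu=0$ and $\int_\Gamma u\operatorname{div}_\Gamma(h_\nu g)=-\int_\Gamma h_\nu|g|^2$, we find
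$$I=\int_\Gamma\Big(\tfrac12h_\nu|g|^2+(N-RH)\,u\,h_\nu+u\,Sg\cdot g\Big).\tag{12}$$

### Conclusion

Put $E=\varepsilon+T$. On $\Gamma$ we have $|u|\le\varepsilon$ and $|h_\nu|\le D$. So (12) and (5) give
$$I\le\tfrac12DT+C\varepsilon D+\varepsilon T\le C(DE+E^2).$$
By (8), (9) and Young's inequality,
$$D\le2E+C\sqrt{DE+E^2}\le\tfrac12D+CE.$$
Hence $\rho_e-\rho_i\le2D\le CE$. ∎

**Remark.** The rigidity statement [5, Theorem 1.3] also follows. If the right side of (12) is nonpositive, then $\nabla^2h\equiv0$ by (5). Hence $\nabla h\equiv0$ and $x\cdot\nu\equiv R$ on $\Gamma$. Evaluating at the points of $\Gamma$ nearest to and farthest from $0$ gives $\rho_i=R=\rho_e$.

## 4. Proof of Theorem 2

### The upper bound

We may again assume $\varepsilon\le\frac14$. By Theorem 1 it suffices to show that $T\le C\varepsilon$. We do this by bounding $\Delta_\Gamma u$ in $L^2(\Gamma)$ with an identity of Rellich type [9].

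For $p,p'\in\Gamma$, the interior unit ball at either point is disjoint from the exterior unit ball at the other. Thus
$$\big|p-p'\pm(\nu(p)+\nu(p'))\big|\ge2.$$
Squaring and adding these two inequalities gives $|\nu(p)-\nu(p')|\le|p-p'|$. Extending each component of $\nu$, we obtain a Lipschitz field $X$ on $\overline\Omega$ with $X=\nu$ on $\Gamma$ and $|X|+|\nabla X|\le C$ almost everywhere.

Put $V=\nabla^2u\,X$. Summing over repeated indices and using $\nabla\Delta u=0$, we have
$$\operatorname{div}V=u_{ik}\,\partial_iX_k,\qquad \partial_iV_j-\partial_jV_i=u_{jk}\,\partial_iX_k-u_{ik}\,\partial_jX_k .$$
The field $Z=2(V\cdot X)V-|V|^2X$ satisfies
$$\operatorname{div}Z=2(V\cdot X)\operatorname{div}V+2V_iX_j(\partial_iV_j-\partial_jV_i)+2V_iV_j\,\partial_iX_j-|V|^2\operatorname{div}X .$$
Therefore $|\operatorname{div}Z|\le C|\nabla^2u|^2$. On $\Gamma$, (3) gives $Z\cdot\nu=u_{\nu\nu}^2-|Sg|^2$. By the divergence theorem,
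$$\int_\Gamma u_{\nu\nu}^2\le T+C\int_\Omega|\nabla^2u|^2 .$$

Next, $|\nabla^2u|^2=\operatorname{div}(\nabla^2u\,\nabla u)$. By (3), (5) and $\int_\Gamma\Delta_\Gamma u=0$,
$$\int_\Omega|\nabla^2u|^2=\int_\Gamma\big(Ru_{\nu\nu}-Sg\cdot g\big)=\int_\Gamma\big(R(N-RH)-Sg\cdot g\big)\le C+T.$$
The last two displays and (3) give $\|\Delta_\Gamma u\|_{L^2(\Gamma)}^2\le C(1+T)$. Consequently
$$T=-\int_\Gamma u\,\Delta_\Gamma u\le C\varepsilon\sqrt{1+T}\le C\varepsilon+C\varepsilon^2+\tfrac12T,$$
and so $T\le C\varepsilon$.

### The lower bound

We use only (6), (7) and $(*)$, none of which requires $\varepsilon$ to be small. The function $w=h(p_+)-h$ is nonnegative and harmonic. By (6) and (7),
$$w(y_+)\le\tfrac12D,\qquad w(p_-)\le w(y_-)+\tfrac12D.$$
Harnack's inequality, iterated along a path from $y_+$ to $y_-$ given by $(*)$, yields $w(y_-)\le Cw(y_+)$. Hence $\operatorname{osc}_\Gamma h=w(p_-)\le CD$. Since $u=\frac12|x|^2-h$ and $D\le d(\rho_e-\rho_i)$,
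$$\varepsilon\le D+\operatorname{osc}_\Gamma h\le C(\rho_e-\rho_i).\qquad∎$$
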